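\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\de{{\rm d}}
\def\la{\langle}
\def\ra{\rangle}
\def\wt{\widetilde}
\def\bbR{\mathbb R}
\def\E{\mathbb E}
\def\cB{\mathcal B}
\def\cC{\mathcal C}
\def\cJ{\mathcal J}
\def\cK{\mathcal K}
\def\cL{\mathcal L}
\def\cO{\mathcal O}
\def\cP{\mathcal P}
\def\cQ{\mathcal Q}
\def\cS{\mathcal S}
\def\cV{\mathcal V}
\def\bsig{{\boldsymbol\sigma}}
\def\bth{{\boldsymbol\theta}}
\def\blambda{{\boldsymbol\lambda}}
\def\bg{{\boldsymbol g}}
\def\bq{{\boldsymbol q}}
\def\bs{{\boldsymbol s}}
\def\bv{{\boldsymbol v}}
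\def\by{{\boldsymbol y}}
\def\bz{{\boldsymbol z}}
\def\bR{{\boldsymbol R}}
\def\one{{\boldsymbol 1}}
\def\GS{\mathrm{GS}}
\def\sph{\mathrm{sp}}
\def\rd{\mathrm{rad}}
\def\Var{\mathrm{Var}}
\def\Lip{\mathrm{Lip}}
\def\Tr{\mathrm{Tr}}

\title{On Hessian Outliers at All Energies in Spherical Spin Glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine which Hessian spectra occur, and at which energies, in an arbitrary mixed spherical spin glass.
As a configuration ranges over the sphere, its energy, radial derivative and outlier eigenvalues fill out a deterministic convex set given by a Parisi-type formula.
This identifies the extreme eigenvalues over every superlevel set, and the exact energy threshold for local concavity.
Within $\delta$ of the ground state energy, the attainable outliers are asymptotically those in a Euclidean ball, whose radius is an explicit multiple of $\sqrt\delta$.
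In particular Sellke's theorem excluding upward outliers in even models holds for all models and at both spectral edges, with optimal error $O(\sqrt\delta)$.
\end{abstract}

\section{Introduction}

The Hessian of a spherical spin glass has a semicircular bulk spectrum at every point of the sphere.
When the point is chosen after seeing the disorder, finitely many eigenvalues can detach from this bulk, and one such outlier is enough to destroy local concavity.
How large can outliers be at a given energy, and which ones can coexist?
Sellke \cite{Sel} showed that in even models, the outliers above the bulk disappear as the energy approaches its maximum.
We answer both questions at every energy, for every mixture, and on both sides of the bulk.

The answer extends the zero-temperature Parisi formula, which we state first.
Let $\cS_N=\{\bsig\in\bbR^N:\|\bsig\|^2=N\}$ and $R(\bsig,\bsig')=\la\bsig,\bsig'\ra/N$.
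Given independent tensors $\mathbf G^{(p)}$ with i.i.d.\ standard Gaussian entries, set
\[
H_N(\bsig)=\sum_{p\ge1}\frac{\gamma_p}{N^{(p-1)/2}}\la\mathbf G^{(p)},\bsig^{\otimes p}\ra,
\qquad
\xi(q)=\sum_{p\ge1}\gamma_p^2q^p,
\]
so that $\E H_N(\bsig)H_N(\bsig')=N\xi(R(\bsig,\bsig'))$.
Our only assumptions are that $\xi$ is not linear and that its radius of convergence exceeds $1$.
Let $\cK$ be the convex set of pairs $(\zeta,L)$ with $\zeta:[0,1)\to\bbR_{\ge0}$ non-decreasing and right-continuous, and $\int_0^1\zeta<L<\infty$.
For such a pair, write $\hat\zeta(q)=L-\int_0^q\zeta$ and
\[
\cQ(\zeta,L;\xi)=\frac12\Big(\xi'(0)L+\int_0^1\xi''(q)\hat\zeta(q)\,\de q+\int_0^1\frac{\de q}{\hat\zeta(q)}\Big).
\]

\begin{proposition}[\cite{CS}]
In probability, $\max_{\cS_N}H_N/N\to\GS(\xi)\equiv\inf_{\cK}\cQ(\cdot\,;\xi)$. The infimum is attained at a unique pair $(\zeta_*,L_*)$.
\end{proposition}

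\subsection{Main Results}

Let $W(\bsig)$ be the restriction of the quadratic form $\nabla^2H_N(\bsig)$ to $\bsig^\perp$.
The radial derivative and Riemannian Hessian are
\[
\partial_{\rd}H_N(\bsig)=R(\bsig,\nabla H_N(\bsig)),\qquad
\nabla^2_{\sph}H_N(\bsig)=W(\bsig)-\partial_{\rd}H_N(\bsig)\,I_{N-1}.
\]
Eigenvalues are ordered as $\blambda_1\ge\dots\ge\blambda_{N-1}$.
The phrase ``with probability $1-e^{-cN}$'' means with at least this probability for large $N$, where $c>0$ may depend on all the fixed parameters.
Define
\begin{gather*}
A_\delta=\{\bsig\in\cS_N:H_N(\bsig)/N\ge\GS(\xi)-\delta\},\\
w=2\sqrt{\xi''(1)},\qquad r(\xi)=\hat\zeta_*(1)\xi''(1)+\hat\zeta_*(1)^{-1},\qquad\lambda_\pm(\xi)=\pm w-r(\xi)\le0.
\end{gather*}
Uniformly in $\bsig$, the bulk of $W(\bsig)$ is a semicircle on $[-w,w]$ \cite{Sub}.
By \cite[Proposition 1.2]{Sel}, the bulk edges of $\nabla^2_{\sph}H_N$ on $A_\delta$ are $\lambda_\pm(\xi)+o_{\delta\to0}(1)$.
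The main theorem of that paper \cite[Theorem 1.3]{Sel} says that if $\xi$ is even, then with probability $1-e^{-cN}$,
\begin{equation}\label{eq:sellke}
\sup_{\bsig\in A_\delta}\big|\blambda_1(\nabla^2_{\sph}H_N(\bsig))-\lambda_+(\xi)\big|\le o_{\delta\to0}(1).
\end{equation}

We replace \eqref{eq:sellke} by an exact description, valid for each $\delta>0$.
Measure the $i$-th upward and downward outliers by $\theta_i^\pm(\bsig)=(\blambda_i(\pm W(\bsig))-w)_+$.
For $k\geq 1$, the \emph{profile} of $\bsig$ is
\[
P_k(\bsig)=\Big(\frac{H_N(\bsig)}N,\ \partial_{\rd}H_N(\bsig),\ \bth(\bsig)\Big),
\qquad
\bth=(\theta_1^+,\dots,\theta_k^+,\theta_1^-,\dots,\theta_k^-)\in\cO_k.
\]
Here $\cO_k\subseteq\bbR^{2k}$ is the cone of pairs of non-increasing non-negative sequences of length $k$.
For large $k$, the profile and the semicircle law determine the entire Hessian spectrum up to a small error (see Lemma~\ref{lem:bulk}).

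Each outlier brings one more order parameter $(\omega,M)\in\cK$, with $\hat\omega(y)=M-\int_0^y\omega$. For $s\in\bbR$, let
\begin{equation}\label{eq:J}
\begin{aligned}
\cJ(s;\zeta,L)=s^2\xi'''(1)\hat\zeta(1)+\inf_{(\omega,M)\in\cK}\bigg\{
&s^2\int_0^1\!\!\int_0^1\big(\zeta(x)-\omega(y)\big)_+\,\xi'''(x)\,2y\,\de x\,\de y\\
&+\frac12\int_0^1\frac{(1-w|s|\hat\omega(y))^2}{\hat\omega(y)}\,\de y\bigg\}.
\end{aligned}
\end{equation}
Note that $\cJ\geq 0$ and $\cJ(0;\zeta,L)=0$. For $a,b\in\bbR$ and a real vector $\bs$ of any finite length, set
\begin{equation}\label{eq:Psi}
\Psi(a,b,\bs)=\inf_{(\zeta,L)\in\cK}\Big\{\cQ(\zeta,L;\xi_{a,b})+\sum_i\cJ(s_i;\zeta,L)\Big\},
\qquad
\xi_{a,b}(q)=\sum_{p\ge1}(a+bp)^2\gamma_p^2q^p.
\end{equation}
Finally define the compact convex sets
\begin{align*}
\cB_k&=\big\{(E,\rho,\bth)\in\bbR^{2+2k}:\ aE+b\rho+\la\bs,\bth\ra\le\Psi(a,b,\bs)\quad\forall\,(a,b,\bs)\in\bbR^{2+2k}\big\},\\
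\cC_k(\delta)&=\big\{(E,\rho,\bth)\in\cB_k:\ E\ge\GS(\xi)-\delta,\ \bth\in\cO_k\big\}.
\end{align*}
Below, $d_H$ denotes Hausdorff distance.

\begin{theorem}\label{thm:main}
For any $\xi$, any $k\ge1$ and any $\delta,\eps>0$, with probability $1-e^{-cN}$,
\[
d_H\big(P_k(A_\delta),\,\cC_k(\delta)\big)\le\eps.
\]
\end{theorem}

Thus every profile in $\cC_k(\delta)$ is approximately attained, and no others are.
Taking $\delta>2\,\GS(\xi)$ covers the whole sphere.
Since $\Psi$ is symmetric in all the coordinates of $\bs$, any of the outliers in an attainable profile can be moved to the opposite side of the bulk, at the same energy and radial derivative.

Near the ground state the description becomes explicit. It involves only the constant
\[
\kappa=\xi'''(1)\,\hat\zeta_*(1),
\]
and takes the same form whatever the type of replica symmetry breaking (RSB).

\begin{theorem}\label{thm:ball}
For any $\xi$ there is $C(\xi)$ such that for all $k\geq 1$ and $\delta>0$,
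\begin{equation}\label{eq:sqrt}
|\rho-r(\xi)|+\|\bth\|_2\le C(\xi)\sqrt\delta,\qquad\forall\,(E,\rho,\bth)\in\cC_k(\delta).
\end{equation}
Moreover for fixed $k$, in Hausdorff distance,
\begin{equation}\label{eq:ball}
\lim_{\delta\to0}\ \big\{\bth/\sqrt\delta:(E,\rho,\bth)\in\cC_k(\delta)\big\}=\big\{\bth\in\cO_k:\|\bth\|_2^2\le4\kappa\big\}.
\end{equation}
\end{theorem}

For example, the largest value of $\theta_j^+$ or of $\theta_j^-$ on $A_\delta$ is $(2\sqrt{\kappa/j}+o(1))\sqrt\delta$ when $N\to\infty$ and then $\delta\to0$.
Specializing to the extreme eigenvalues gives the sharp form of \eqref{eq:sellke}. Let
\[
\Lambda_\pm(\delta)=\pm\Big(w+\inf_{t>0}\frac{\Psi(1,\mp t,t)-\GS(\xi)+\delta}{t}\Big).
\]

\begin{corollary}\label{cor:edges}
For any $\xi$ and $\delta,\eps>0$, the following hold with probability $1-e^{-cN}$:
\begin{gather}
\Big|\max_{A_\delta}\blambda_1(\nabla^2_{\sph}H_N)-\Lambda_+(\delta)\Big|+\Big|\min_{A_\delta}\blambda_{N-1}(\nabla^2_{\sph}H_N)-\Lambda_-(\delta)\Big|\le\eps,\label{eq:exact}\\
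\max_{A_\delta}\Big(\big|\blambda_1(\nabla^2_{\sph}H_N)-\lambda_+(\xi)\big|+\big|\blambda_{N-1}(\nabla^2_{\sph}H_N)-\lambda_-(\xi)\big|\Big)\le C'(\xi)\sqrt\delta.\label{eq:rate}
\end{gather}
The order $\sqrt\delta$ is optimal at both edges whenever $\gamma_p\ne0$ for some $p\ge3$, since
\begin{equation}\label{eq:optimal}
\liminf_{\delta\to0}\ \pm\big(\Lambda_\pm(\delta)-\lambda_\pm(\xi)\big)/\sqrt\delta\ge2\sqrt\kappa.
\end{equation}
\end{corollary}

In \cite{Sel}, the condition $\hat\zeta_*(1)=\xi''(1)^{-1/2}$, or equivalently $\lambda_+(\xi)=0$, is called \emph{full RSB endpoint behavior}.
It is shown there that even models without it are locally concave on $A_\delta$ for small enough $\delta$.
We can now say exactly how small, for all models. Let
\[
\delta_*(\xi)=\GS(\xi)-\inf_{t>0}\big\{\Psi(1,-t,t)+wt\big\}.
\]

\begin{corollary}\label{cor:threshold}
For any $\xi$ we have $\delta_*(\xi)\ge0$, with equality if and only if $\xi$ has full RSB endpoint behavior.
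If $0<\delta<\delta_*(\xi)$ then $\Lambda_+(\delta)<0$, so with probability $1-e^{-cN}$ the Hessian is uniformly negative definite on $A_\delta$.
If $\delta>\delta_*(\xi)$ then $\Lambda_+(\delta)>0$, so with probability $1-e^{-cN}$ it has a uniformly positive eigenvalue at some point of $A_\delta$.
\end{corollary}

Like \eqref{eq:sellke}, these results range over all points of $A_\delta$, with $\delta$ independent of $N$.
We do not determine which profiles occur at exact critical points.

\subsection{Connections to Previous Work}

The closest earlier work is \cite{Sel}, from which we take the idea of encoding a Hessian eigenvalue in the ground state energy of a vector spin glass.
The interpolation bound used there requires a convex covariance.
This is why \eqref{eq:sellke} excludes odd $p\geq 3$ and treats only the upper edge.
For special mixtures, the Hessian at deep critical points can be studied with the Kac--Rice formula \cite{ABC,BSZ,XY}.
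Dembo and Subag \cite{DS} describe the landscape around Gibbs samples in generic finite-RSB models.
In physics, Kent-Dobias \cite{KD} computes isolated Hessian eigenvalues by the replica method, treating the eigenvector as a second spherical spin.

Non-convex spin glasses have recently become tractable, and we rely on the free energy formula of Chen and Mourrat \cite{CM} for multi-species spherical models.
Chen \cite{Chen} treats non-convex spherical vector models by a formula over matrix-valued paths.
We need scalar paths, and obtain them from a symmetry.
To do so we combine a symmetric perturbation with Panchenko's synchronization theorem \cite{PanPotts,PanVec}, as Bates and Sohn \cite{BS} did for the Potts spin glass.
This step uses concavity of the free energy in the covariance, which Chen, Ho and Issa \cite[Proposition 5.5]{CHI} proved for systems with a finite transitive symmetry group.
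We include a proof for the orthogonal group. It is built on the two-replica Brascamp--Lieb argument found in \cite[Section 4]{ALMP}.

\subsection{Proof Ideas}

A weighted sum of extreme eigenvalues is a maximum over orthogonal tangent vectors $v_1,\dots,v_{2k}$.
The support function of the set of profiles is therefore the ground state energy of a spin glass in $(\bsig,v_1,\dots,v_{2k})$.
Its covariance is a non-convex function of the full overlap matrix, but it is invariant under changing the sign of any one vector.
Synchronization makes the overlap matrix a function of its trace, which these sign changes preserve, so the matrix must be diagonal.
What remains is a multi-species model, whose ground state energy gives \eqref{eq:Psi}.

A support function only determines a convex hull.
However $\Psi$ is convex and is also essentially an infimum of quadratics, so it is differentiable wherever it is positive.
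Hence every boundary point of the hull is attained.
To reach the interior we append one more coordinate to the profile, the overlap of $\bsig$ with an independent Gaussian vector.
Every point of $\cB_k$ is then the projection of a boundary point.

\subsection{Technical Preliminaries}

We use the following uniform estimate on the bulk edges. The version for $-W$ holds because $-H_N$ has the law of $H_N$.

\begin{lemma}[{\cite[Lemma 1.3]{Sub}, as stated in \cite[Lemma 1.11]{Sel}}]\label{lem:bulk}
For each $\eps>0$ there are $K,\eta>0$ such that with probability $1-e^{-cN}$, we have $|\blambda_j(\pm W(\bsig))-w|\le\eps$ for all $\bsig\in\cS_N$ and $K\le j\le\eta N$.
\end{lemma}

In particular for fixed $k$ and $\eps$, with probability $1-e^{-cN}$,
\begin{equation}\label{eq:theta}
\big|\blambda_i(\pm W(\bsig))-w-\theta_i^\pm(\bsig)\big|\le\eps,\qquad\forall\,\bsig\in\cS_N,\ i\le k.
\end{equation}

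Next fix $m\geq 1$. For $\bv=(v_0,\dots,v_m)$ and $\bv'$ in $\cS_N^{m+1}$, let $\bR(\bv,\bv')=(R(v_i,v_j'))_{0\le i,j\le m}$.
The group $O(N)$ acts transitively on $\cV_N=\{\bv:\bR(\bv,\bv)=I\}$.
A Lipschitz function $\Xi$ on $[-1,1]^{(m+1)\times(m+1)}$ is a \emph{kernel} if for all large $N$, $N\Xi(\bR(\bv,\bv'))$ is the covariance of a centered Gaussian field $Y_\Xi$ on $\cV_N$.
It is \emph{sign-invariant} if $\Xi(D\bR D)=\Xi(\bR)$ for all diagonal $D$ with diagonal entries $\pm1$.
A \emph{multi-species mixture} is a power series $\Xi(q_0,\dots,q_m)$ with non-negative coefficients and no constant term, converging in a neighborhood of $[-1,1]^{m+1}$.
Applied to the diagonal of $\bR$ it is a sign-invariant kernel, and in this case $Y_\Xi$ is defined on all of $\cS_N^{m+1}$.

On either domain, $\E(Y_\Xi(\bv)-Y_\Xi(\bv'))^2\le C_m\Lip(\Xi)\sqrt N\|\bv-\bv'\|$.
Both domains are covered by $(C_m/\eta)^{(m+1)N}$ balls of radius $\eta\sqrt N$ when $\eta\le 1$.
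By Dudley's inequality, $Y_\Xi$ has a continuous version with
\begin{equation}\label{eq:dudley}
\E\sup_{\|\bv-\bv'\|\le\eta\sqrt N}|Y_\Xi(\bv)-Y_\Xi(\bv')|\le C_m'\Lip(\Xi)^{1/2}\eta^{1/3}N,\qquad\forall\,\eta>0.
\end{equation}
Let $\pi$ be the uniform probability measure on the domain.
By homogeneity each of these balls has $\pi$-measure at least $(\eta/C_m)^{(m+1)N}$. Hence
\begin{equation}\label{eq:beta}
\lim_{\beta\to\infty}\sup_N\Big|\frac1N\E\max Y_\Xi-\frac1{\beta N}\E\log\int e^{\beta Y_\Xi}\de\pi\Big|=0.
\end{equation}

\subsection{Two Results on Vector and Multi-Species Models}

The first result is synchronization, which concerns only the law of a limiting overlap array. We write $\bR^{\circ p}$ for an entrywise power.

\begin{proposition}[{\cite[Theorem 3]{PanPotts}, \cite[Theorem 4]{PanVec}}]\label{prop:sync}
Let $(\bR_{\ell,\ell'})_{\ell,\ell'\ge1}$ be a limit in law of arrays of overlap matrices of conditionally i.i.d.\ samples, with constant self-overlap.
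Suppose that
\begin{equation}\label{eq:GG}
\E[fQ(\bR_{1,n+1})]=\frac1n\E[f]\,\E[Q(\bR_{1,2})]+\frac1n\sum_{\ell=2}^n\E[fQ(\bR_{1,\ell})]
\end{equation}
for all $n\ge2$, all bounded measurable functions $f$ of $(\bR_{\ell,\ell'})_{\ell,\ell'\le n}$, and all
$Q(\bR)=\varphi(\la\bR^{\circ p}u_1,u_1\ra,\dots,\la\bR^{\circ p}u_j,u_j\ra)$ with $p,j\ge1$, $u_i\in[-1,1]^{m+1}$ and $\varphi$ bounded and measurable.
Then $\bR_{1,2}=\Phi(\Tr\,\bR_{1,2})$ almost surely, for a deterministic continuous $\Phi$.
\end{proposition}

For the second, a \emph{path} is a bounded non-decreasing right-continuous $\alpha:[0,1)\to\bbR_{\ge0}$, and $\alpha(1)$ denotes its limit at $1$. Define
\begin{gather}
K_\alpha(y)=\int_0^1\big(\alpha(1)-\alpha(u)\vee y\big)\de u,\notag\\
\psi(\alpha)=\inf_{B>K_\alpha(0)}\Big\{\int_0^{\alpha(1)}\frac{\de y}{B-K_\alpha(y)}+B-1-\log B-\alpha(1)\Big\},
\qquad
S(q)=\sup_\alpha\Big\{\int_0^1\alpha q+\psi(\alpha)\Big\}.\label{eq:S}
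\end{gather}

\begin{proposition}[{\cite[Theorem 1.1 and Section 2]{CM}}]\label{prop:CM}
The function $\psi$ is Lipschitz for the $L^1$ norm. For any polynomial multi-species mixture $\Xi$ and $\beta>0$,
\begin{equation}\label{eq:CM}
F(\beta)\equiv\lim_{N\to\infty}\frac1N\E\log\int_{\cS_N^{m+1}}e^{\beta Y_\Xi}\de\pi
=\frac12\inf_{\bq}\Big\{\beta^2\int_0^1\big(\Xi(\one)-\Xi(\bq(u))\big)\de u+\sum_{i=0}^mS(q_i)\Big\},
\end{equation}
where $\bq=(q_0,\dots,q_m)$ ranges over tuples of paths bounded by $1$.
\end{proposition}

To match the notation of \cite{CM}, take $d=m+1$ species of equal size, covariance function $x\mapsto\beta^2\Xi(dx)/d$, time $t=1/2$, and no external field or enrichment.
Their paths $p$ and $q'$ are our $\bq/d$ and $\alpha/2$, and $\psi(\alpha)=-2\psi_0^\circ(\alpha/2)$.

\section{Proofs of Main Results}

Subsection~\ref{sub:support} identifies $\Psi$ as a limiting support function, using two propositions that are proved in Section~\ref{sec:aux}.
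Subsection~\ref{sub:fill} deduces Theorem~\ref{thm:main}.
Subsection~\ref{sub:expand} expands $\Psi$ to prove Theorem~\ref{thm:ball} and the corollaries.

\subsection{The Support Function}\label{sub:support}

\begin{proposition}\label{prop:diag}
If two sign-invariant kernels $\Xi,\Xi'$ agree on diagonal matrices, then $\E\max_{\cV_N}Y_\Xi-\E\max_{\cV_N}Y_{\Xi'}=o(N)$.
\end{proposition}

Given $(\zeta_i,L_i)\in\cK$ for $0\le i\le m$, let $q_i(u)=\mathrm{Leb}\{x\in[0,1):\zeta_i(x)\le u\}$ for $u\ge0$. Then
\begin{equation}\label{eq:inverse}
\hat\zeta_i(x)=\hat\zeta_i(1)+\int_0^\infty(1-q_i(u)\vee x)\,\de u.
\end{equation}
Up to null sets, every non-decreasing $q_i:[0,\infty)\to[0,1]$ with $\int(1-q_i)<\infty$ arises in this way, with any value $\hat\zeta_i(1)>0$.
Define
\[
\cL(\Xi)=\frac12\int_0^\infty\big(\Xi(\one)-\Xi(\bq(u))\big)\de u+\frac12\sum_{i=0}^m\hat\zeta_i(1)\partial_i\Xi(\one),
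\qquad
\cP(\Xi)=\inf_{\cK^{m+1}}\Big\{\cL(\Xi)+\frac12\sum_{i=0}^m\int_0^1\frac{\de x}{\hat\zeta_i(x)}\Big\}.
\]
The functional $\cL$ is linear in $\Xi$. On a non-constant monomial, \eqref{eq:inverse} at $x=0$ gives
\begin{equation}\label{eq:monomial}
\max_{i:\,p_i\ge1}L_i\le2\cL\Big(\prod_iq_i^{p_i}\Big)\le\sum_ip_iL_i.
\end{equation}

\begin{proposition}\label{prop:multi}
For every multi-species mixture, $\frac1N\E\max_{\cV_N}Y_\Xi\to\cP(\Xi)$.
\end{proposition}

Fix $k$ and set $m=2k$. Let $\bg\in\bbR^N$ be a standard Gaussian vector independent of $H_N$, and extend the profile to
\[
\wt P(\bsig)=\big(H_N(\bsig)/N,\ \partial_{\rd}H_N(\bsig),\ R(\bg,\bsig),\ \bth(\bsig)\big)\in\bbR^{3+2k}.
\]
For $\bz=(a,b,\tau,\bs)\in\bbR^{3+2k}$, define $\wt\Psi(\bz)$ by \eqref{eq:Psi} with $\xi_{a,b}$ replaced by $\xi_{a,b,\tau}(q)=\xi_{a,b}(q)+\tau^2q$.
Let $\Gamma$ be the group acting by signed permutations on each of the last two blocks of $k$ coordinates.
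Let $h_N(\bz)$ be the maximum of $\la\bz,\cdot\ra$ over the symmetrized set $\Gamma\wt P(\cS_N)$.

\begin{lemma}\label{lem:support}
For each $\bz$ and $\eta>0$, we have $|h_N(\bz)-\wt\Psi(\bz)|\le\eta$ with probability $1-e^{-cN}$.
\end{lemma}

\begin{proof}
Both functions are $\Gamma$-invariant, so we may assume $\bs\in\cO_k$.
Then $h_N(\bz)=\max_\bsig\la\bz,\wt P(\bsig)\ra$ by the rearrangement inequality.
Let $t_i=s_i$ for $i\le k$ and $t_i=-s_i$ for $i>k$. On $\cV_N$, consider
\[
Y(\bv)=aH_N(v_0)+b\la v_0,\nabla H_N(v_0)\ra+\tau\la\bg,v_0\ra+\sum_{i=1}^mt_i\la\nabla^2H_N(v_0),v_i^{\otimes2}\ra.
\]
For fixed $v_0$, Ky Fan's maximum principle shows that the maximum of the last sum is
\[
N\sum_{i\le k}\big(s_i\blambda_i(W(v_0))+s_{k+i}\blambda_i(-W(v_0))\big).
\]
By \eqref{eq:theta} and the Borell--TIS inequality, it suffices to prove that $\frac1N\E\max Y\to\wt\Psi(\bz)+w\|\bs\|_1$.

Let $\bar\xi(q)=\sum_p(a+bp)\gamma_p^2q^p$. Differentiating the covariance of $H_N$ shows that $Y$ has kernel
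\begin{align*}
&\xi_{a,b,\tau}(R_{00})+\bar\xi''(R_{00})\sum_{i\geq 1}t_i(R_{0i}^2+R_{i0}^2)\\
&\quad+\sum_{i,j\geq 1}t_it_j\Big(\xi''''(R_{00})R_{i0}^2R_{0j}^2+4\xi'''(R_{00})R_{i0}R_{0j}R_{ij}+2\xi''(R_{00})R_{ij}^2\Big).
\end{align*}
This is sign-invariant. On diagonal matrices it agrees with the multi-species mixture
\[
\Xi_\bz(\bq)=\xi_{a,b,\tau}(q_0)+2\xi''(q_0)\sum_{i=1}^ms_i^2q_i^2.
\]
Hence $\frac1N\E\max Y\to\cP(\Xi_\bz)$ by Propositions~\ref{prop:diag} and~\ref{prop:multi}.

It remains to rewrite this limit.
Integration by parts gives $\cL(\xi_{a,b,\tau}(q_0))+\frac12\int_0^11/\hat\zeta_0=\cQ(\zeta_0,L_0;\xi_{a,b,\tau})$, and also $\cL(q_i^2)=\int_0^1\hat\zeta_i$.
By Fubini's theorem,
\[
\int_0^\infty\big(\xi''(1)-\xi''(q_0(u))\big)q_i(u)^2\,\de u=\int_0^1\!\!\int_0^1(\zeta_0(x)-\zeta_i(y))_+\,\xi'''(x)\,2y\,\de x\,\de y.
\]
Calling this quantity $I_i$, we obtain
\[
\cL\big(2\xi''(q_0)q_i^2\big)=\xi'''(1)\hat\zeta_0(1)+I_i+\frac{w^2}2\int_0^1\hat\zeta_i.
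\]
Multiplying by $s_i^2$ and adding $\frac12\int_0^11/\hat\zeta_i-w|s_i|$ yields the expression in \eqref{eq:J}, evaluated at $(\omega,M)=(\zeta_i,L_i)$.
Thus the objective functions defining $\cP(\Xi_\bz)$ and $\wt\Psi(\bz)$ differ by exactly $w\|\bs\|_1$.
\end{proof}

As a limit of support functions, $\wt\Psi$ is the support function of a compact convex set $\wt\cB\subseteq\bbR^{3+2k}$.
Let $\Pi$ be the projection which deletes the third coordinate.
Then $\Pi\wt\cB$ has support function $\Psi$, so it equals $\cB_k$.

\subsection{All Profiles Are Attained}\label{sub:fill}

Taking $\omega=0$ and $M=1/(w|s|)$ in \eqref{eq:J} shows that
\begin{equation}\label{eq:Jbound}
\cJ(s;\zeta,L)\le\xi'''(1)L\,s^2.
\end{equation}

\begin{lemma}\label{lem:diff}
The function $\wt\Psi$ is differentiable at each $\bz$ with $\wt\Psi(\bz)>0$.
\end{lemma}

\begin{proof}
If $\Xi_\bz$ does not depend on $q_0$, then $\xi_{a,b,\tau}=0$ and $\xi'''(1)\bs=0$. Taking $\zeta=0$ and $L\to\infty$ then gives $\wt\Psi(\bz)=0$.
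So $\Xi_\bz$ depends on $q_0$. It also depends on $q_i$ for each $i\in I=\{i:s_i\ne0\}$.
Take a minimizing sequence for $\cP(\Xi_\bz)$.
By the lower bound in \eqref{eq:monomial}, $L_0$ and $(L_i)_{i\in I}$ stay bounded along it.

For $\bz'$ near $\bz$, let $T_n(\bz')$ be the objective defining $\wt\Psi(\bz')$ at the $n$-th element of this sequence, with the term for each $i\notin I$ replaced by $\xi'''(1)L_0(s_i')^2$.
Then $T_n\ge\wt\Psi$ by \eqref{eq:Jbound}, and $T_n(\bz)\to\wt\Psi(\bz)$.
On a neighborhood where the signs of $(s_i')_{i\in I}$ are fixed, $T_n$ is a polynomial of degree at most $2$.
Its quadratic coefficients are bounded in $n$ by the upper bound in \eqref{eq:monomial}, and its linear coefficients are $0$ or $\pm w$.
A subsequence therefore converges to a polynomial which touches $\wt\Psi$ from above at $\bz$.
Since $\wt\Psi$ is convex, it is differentiable there.
\end{proof}

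\begin{lemma}\label{lem:exposed}
Each $\by\in\cB_k$ equals $\Pi\wt\by$ for some $\wt\by$ which is the unique maximizer of a linear function on $\wt\cB$.
\end{lemma}

\begin{proof}
Let $\wt\by$ be the point of $\wt\cB\cap\Pi^{-1}(\by)$ with largest third coordinate.
As $\wt\Psi$ is even, $\wt\cB=-\wt\cB$, so its affine hull is a linear space $U$.
Also $\wt\Psi$ is even in $\tau$ alone and $\wt\Psi(0,0,1,0)=1$. Hence $U$ contains the third coordinate axis, and $\wt\by$ lies on the boundary of $\wt\cB$ relative to $U$.
Choose $\bz\in U\setminus\{0\}$ with $\la\bz,\wt\by\ra=\wt\Psi(\bz)$.
This value is positive because $\wt\cB$ is symmetric and spans $U$.
The maximizers of $\la\bz,\cdot\ra$ on $\wt\cB$ form the subdifferential of $\wt\Psi$ at $\bz$, which is one point by Lemma~\ref{lem:diff}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider deterministic compact sets $X_n\subseteq\bbR^{3+2k}$ whose support functions converge to $\wt\Psi$ at all rational points.
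By convexity they converge locally uniformly, so the convex hull of $X_n$ tends to $\wt\cB$.
If $\wt\by$ is the unique maximizer of a linear function on $\wt\cB$, then the maximizers of that function on $X_n$ tend to $\wt\by$.
Lemma~\ref{lem:exposed} and compactness of $\cB_k$ now give $d_H(\Pi X_n,\cB_k)\to0$.

Consequently, for each $\eta>0$ the bound $d_H(\Pi X,\cB_k)\le\eta$ holds once the support function of $X$ is close enough to $\wt\Psi$ on a suitable finite set.
By Lemma~\ref{lem:support}, this applies to $X=\Gamma\wt P(\cS_N)$ with probability $1-e^{-cN}$.
The map which sorts the absolute values in each block of $\bth$ is $1$-Lipschitz.
It sends $\Pi X$ onto $P_k(\cS_N)$, and $\cB_k$ onto the convex set $\cC=\cB_k\cap(\bbR^2\times\cO_k)$.
Therefore $d_H(P_k(\cS_N),\cC)\le\eta$.

Finally take $\eta<\delta$. Since $\Psi(1,0,0)=\GS(\xi)$, some $\by_*\in\cC$ has energy $\GS(\xi)$.
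Take any point of $\cC$ with energy at least $\GS(\xi)-\delta-\eta$, and move it a fraction $2\eta/(\delta+\eta)$ of the way to $\by_*$.
Its energy becomes at least $\GS(\xi)-\delta+\eta$.
This gives both inclusions needed for
\[
d_H(P_k(A_\delta),\cC_k(\delta))\le\eta+2\eta\,\mathrm{diam}(\cC)/\delta,
\]
and it remains to choose $\eta$ small.
\end{proof}

\subsection{Expansion Near the Ground State}\label{sub:expand}

We abbreviate $\GS=\GS(\xi)$ and $r=r(\xi)$. Expanding $(1+bp)^2$ gives
\begin{equation}\label{eq:Qb}
\begin{gathered}
\cQ(\zeta,L;\xi_{1,b})=\cQ(\zeta,L;\xi)+b\,r_1(\zeta,L)+b^2r_2(\zeta,L),\\
r_1(\zeta,L)=\xi'(0)L+\int_0^1\big(2\xi''(q)+q\xi'''(q)\big)\hat\zeta(q)\,\de q,\qquad 0\le r_2(\zeta,L)\le C(\xi)L.
\end{gathered}
\end{equation}
It is shown in \cite[Lemma 2.3]{Sel} that $r_1(\zeta_*,L_*)=r$.
Testing \eqref{eq:Psi} with $(\zeta_*,L_*)$ and using \eqref{eq:Jbound}, we get
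\begin{equation}\label{eq:upper}
\Psi(1,b,\bs)\le\GS+br+C(\xi)(b^2+\|\bs\|_2^2)\qquad\text{for all }b,\bs.
\end{equation}
Equality holds at $(b,\bs)=0$. Convexity therefore gives
\begin{equation}\label{eq:tangent}
\Psi(1,b,\bs)\ge\GS+br.
\end{equation}

We next identify the second-order term in $\bs$.
The difficulty is that a near-minimizer can make $\hat\zeta(1)$ tiny at almost no cost in $\cQ$.
We must show that the double integral in \eqref{eq:J} then makes up the loss.

\begin{lemma}\label{lem:expand}
As $\bs\to0$ in $\bbR^{2k}$, uniformly over $|b|\le\|\bs\|_2$,
\[
\Psi(1,0,\bs)\le\GS+(\kappa+o(1))\|\bs\|_2^2,\qquad
\Psi(1,b,\bs)\ge\GS+br+(\kappa-o(1))\|\bs\|_2^2.
\]
\end{lemma}

\begin{proof}
Take $\omega$ equal to a constant $z$, and $M=z+1/(w|s|)$. Then
\[
\cJ(s;\zeta_*,L_*)\le s^2\Big(\kappa+\xi'''(1)\int_0^1(\zeta_*-z)_+\Big)+z^2w^3|s|^3.
\]
Sending $s\to0$ and then $z\to\infty$ proves the upper bound.

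For the lower bound write $t=\|\bs\|_2\to0$.
Choose $(\zeta,L)$ and $(\omega_i,M_i)$ attaining $\Psi(1,b,\bs)$ to within $t^3$.
Let $J_i\ge0$ be the right side of \eqref{eq:J} evaluated at $s_i$ and $(\omega_i,M_i)$.
By \eqref{eq:tangent}, $\cQ(\zeta,L;\xi_{1,b})\ge\Psi(1,b,0)\ge\GS+br$.
So it suffices to prove $\sum_iJ_i\ge(\kappa-o(1))t^2$. Comparing with \eqref{eq:upper}, we also have
\begin{equation}\label{eq:apriori}
\cQ(\zeta,L;\xi_{1,b})\le\GS+br+O(t^2),\qquad J_i=O(t^2).
\end{equation}
In particular $L$ is bounded, by \eqref{eq:monomial}.

The function $x\mapsto1/x$ is uniformly convex on bounded subintervals of $(0,\infty)$.
Evaluating $\cQ(\cdot\,;\xi)$ at the midpoint of $(\zeta,L)$ and $(\zeta_*,L_*)$, and then using \eqref{eq:Qb} and \eqref{eq:apriori}, we find
\[
C^{-1}\|\hat\zeta-\hat\zeta_*\|_{L^2}^2\le\cQ(\zeta,L;\xi)-\GS\le b\big(r-r_1(\zeta,L)\big)+O(t^2).
\]
The right side is $O(t)$, so $\hat\zeta\to\hat\zeta_*$ in $L^2$.
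Since $\hat\zeta$ is $2L$-Lipschitz on $[0,1/2]$, also $L\to L_*$.
Hence $r_1(\zeta,L)\to r$, and the right side is in fact $o(t)$.
Fix $\eta\in(0,1)$ and let $x_0=1-\eta t$.
On $[x_0,1]$ we have $\hat\zeta_*-\hat\zeta\ge\hat\zeta_*(1)-\hat\zeta(x_0)$. It follows that
\begin{equation}\label{eq:x0}
\hat\zeta(x_0)\ge\hat\zeta_*(1)-o(1).
\end{equation}

Now consider an index with $|s_i|\ge\eta t$, and put $f=w|s_i|\hat\omega_i$.
By \eqref{eq:apriori}, $\int_0^1(1-f)^2/f=O(t/\eta)$.
Since $f$ is monotone, $f\to1$ pointwise on $(0,1)$. Hence
\[
w|s_i|\,\omega_i(1-\eta)\le\frac2\eta\big(f(1-\eta)-f(1-\eta/2)\big)\to0,
\]
and eventually $\omega_i\le1/t$ on $[0,1-\eta]$.
Restrict the double integral in \eqref{eq:J} to $x\ge x_0$ and $y\le1-\eta$. As $\xi'''$ is non-negative and non-decreasing on $[0,1]$,
\[
\frac{J_i}{s_i^2}\ge(1-\eta)^2\xi'''(x_0)\Big(\hat\zeta(1)+\int_{x_0}^1\big(\zeta(x)-1/t\big)\de x\Big)
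=(1-\eta)^2\xi'''(x_0)\big(\hat\zeta(x_0)-\eta\big).
\]
By \eqref{eq:x0} this is at least $\kappa-O(\eta)-o(1)$.
The other indices contribute at most $2k\eta^2t^2$ to $\|\bs\|_2^2$. Sending $\eta\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
For $(E,\rho,\bth)\in\cC_k(\delta)$, the bound \eqref{eq:upper} gives
\[
b(\rho-r)+\la\bs,\bth\ra\le\delta+C(\xi)(b^2+\|\bs\|_2^2).
\]
Optimizing over $(b,\bs)$ proves \eqref{eq:sqrt}.

Let $\cB_k(\delta)=\cB_k\cap\{E\ge\GS-\delta\}$. The minimax theorem and homogeneity of $\Psi$ give
\begin{equation}\label{eq:dual}
\max_{\cB_k(\delta)}\big(b\rho+\la\bs,\bth\ra\big)
=\inf_{a>0}\big\{\Psi(a,b,\bs)-a(\GS-\delta)\big\}
=\inf_{t>0}\frac{\Psi(1,tb,t\bs)-\GS+\delta}t.
\end{equation}
Fix $|b|\le\|\bs\|_2=1$, and let $g(t)=\Psi(1,tb,t\bs)-\GS-tbr$.
By convexity and \eqref{eq:tangent}, $g(t)/t$ is non-negative and non-decreasing.
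By Lemma~\ref{lem:expand}, $g(t)\ge(\kappa-o(1))t^2$ as $t\to0$.
If $\kappa>0$, then $g(t)/t$ is bounded below away from $t=0$, so only small $t$ matter as $\delta\to0$.
We obtain the following bound, which is trivial when $\kappa=0$:
\begin{equation}\label{eq:asymp}
\max_{\cB_k(\delta)}\big(b(\rho-r)+\la\bs,\bth\ra\big)=\inf_{t>0}\frac{g(t)+\delta}t\ge(2\sqrt\kappa-o(1))\sqrt\delta.
\end{equation}
For $b=0$, the upper bound in Lemma~\ref{lem:expand} with $t$ a multiple of $\sqrt\delta$ gives the reverse inequality.
Thus the support functions of the convex sets $\{\bth/\sqrt\delta:(E,\rho,\bth)\in\cB_k(\delta)\}$ converge to that of the ball of radius $2\sqrt\kappa$.
This implies Hausdorff convergence, and sorting the coordinates yields \eqref{eq:ball}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:edges}]
By \eqref{eq:theta}, the extreme eigenvalues at a point with profile $(E,\rho,\bth)$ are uniformly close to $w-\rho+\theta_1^+$ and $-w-\rho-\theta_1^-$.
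Apply Theorem~\ref{thm:main} with $k=1$. Then \eqref{eq:rate} follows from \eqref{eq:sqrt}.
By sign symmetry in $\bth$, the maximum of $\theta_1^\pm\mp\rho$ is the same on $\cC_1(\delta)$ and $\cB_1(\delta)$.
So \eqref{eq:exact} follows from \eqref{eq:dual}, and \eqref{eq:optimal} from \eqref{eq:asymp}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
The convex function $G(t)=\Psi(1,-t,t)+wt$ has $G(0)=\GS$ and $G'(0)=\lambda_+(\xi)\le0$, by \eqref{eq:upper} and \eqref{eq:tangent}.
This proves the first claim.
Next, $\Lambda_+(\delta)=\inf_{t>0}(G(t)-\GS+\delta)/t$, which is negative when $\delta<\delta_*$.
When $\delta>\delta_*$, the numerator is at least $\delta-\delta_*>0$.
It is also at least $wt-\GS$ because $\Psi\geq 0$, so the infimum is positive.
\end{proof}

\section{Ground States of the Auxiliary Models}\label{sec:aux}

It remains to prove Propositions~\ref{prop:diag} and~\ref{prop:multi}.
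The identities \eqref{eq:GG} are usually obtained by averaging over the strengths of perturbing fields, but independent strengths would break sign-invariance.
Concavity in the covariance lets us keep the strengths fixed.

\subsection{Concavity in the Covariance}

\begin{lemma}\label{lem:concave}
Let $Y_0,Y_1$ be independent fields on $\cV_N$ associated with kernels.
Then $t\mapsto\E\log\int\exp(Y_0+\sqrt t\,Y_1)\,\de\pi$ is concave on $[0,\infty)$.
\end{lemma}

\begin{proof}
We first prove a finite-dimensional statement that needs no symmetry.
Fix $n\geq2$ and positive weights $\pi_1,\dots,\pi_n$ summing to $1$. For $x\in\bbR^n$ let
\[
\phi(x)=\log\sum_j\pi_je^{x_j}-\sum_j\pi_jx_j,\qquad p_j(x)=\frac{\pi_je^{x_j}}{\sum_i\pi_ie^{x_i}},
\qquad\text{so that}\quad\nabla^2\phi=\sum_{i<j}p_ip_j(e_i-e_j)^{\otimes2}.
\]
The function $\phi$ is Lipschitz and depends only on the projection of $x$ to $V=\one^\perp$.
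On $V$ it is coercive, with positive definite Hessian.
For $h\in V$ and a centered Gaussian vector $g\in V$ with covariance $\Sigma$, set
\[
f(\Sigma,h)=\E\phi(g+h),\qquad\mathsf F(\Sigma)=\min_{h\in V}f(\Sigma,h).
\]
We claim that $\mathsf F$ is concave. It is continuous, so we may work at a point $\Sigma\succ0$, with minimizer $h$.

Write $\mathsf H(D,u)=\frac{\de^2}{\de t^2}f(\Sigma+tD,h+tu)|_{t=0}$.
Given a linear map $B:V\to V$ and $u\in V$, let $X=Bg+u$ and $D=B\Sigma+\Sigma B^\top$.
The vector $g+h+tX$ has mean $h+tu$ and covariance $\Sigma+tD+t^2B\Sigma B^\top$. Differentiating twice gives
\[
\E\la X,\nabla^2\phi\,X\ra=\mathsf H(D,u)+\E\,\Tr(B\Sigma B^\top\nabla^2\phi),
\]
where $\nabla^2\phi$ and the $p_j$ below are evaluated at $g+h$.
Let $\E_{ij}$ denote expectation under the law of $g$ tilted by $p_ip_j$, and let $\mu_{ij}=\E_{ij}[X_i-X_j]$. The last identity becomes
\[
\mathsf H(D,u)=\sum_{i<j}\E[p_ip_j]\Big(\mu_{ij}^2+\Var_{ij}(X_i-X_j)-\Var(X_i-X_j)\Big).
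\]
The tilted law has density $e^{-U}$ with $\nabla^2U=\Sigma^{-1}+2\nabla^2\phi\succ\Sigma^{-1}$.
The Brascamp--Lieb inequality \cite[Theorem 4.1]{BL} gives $\Var_{ij}\la y,g\ra\le\E_{ij}\la y,(\nabla^2U)^{-1}y\ra<\la y,\Sigma y\ra$ for $y\in V\setminus\{0\}$.
Therefore
\begin{equation}\label{eq:mu}
\mu=0\quad\Longrightarrow\quad\mathsf H(D,u)\le0,\text{ with strict inequality unless }B=0.
\end{equation}

The linear map $(B,u)\mapsto(D,(\mu_{ij})_{i<j})$ is between two spaces of dimension $n(n-1)$.
Suppose $(B,u)$ is in its kernel. Convexity of $f$ in $h$ gives $\mathsf H(0,u)\ge0$, so $B=0$ by \eqref{eq:mu}.
Then $u_i-u_j=\mu_{ij}=0$, so $u=0$.
The map is thus onto, and for each symmetric $D$ there is $u$ with $\mathsf H(D,u)\le0$.
Testing $\mathsf F(\Sigma\pm tD)$ with $h\pm tu$ gives
\[
\mathsf F(\Sigma+tD)+\mathsf F(\Sigma-tD)-2\mathsf F(\Sigma)\le o(t^2).
\]
A continuous function with this property at every point and in every direction is concave, which proves the claim.

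Now let $Y=Y_0+\sqrt t\,Y_1$. Its expected Gibbs measure is $O(N)$-invariant, so it equals $\pi$.
By Jensen's inequality, $\E\log\int e^{Y+h}\de\pi-\int h\,\de\pi$ is therefore minimized over bounded deterministic functions $h$ at $h=0$.
Partition $\cV_N$ into small cells of measures $\pi_j>0$, and sample $Y$ at one point in each cell.
Let $\Sigma_t$ be the covariance of the resulting vector after projection to $V$; it is affine in $t$.
Restricting to functions $h$ that are constant on cells, we see that $|\mathsf F(\Sigma_t)-\E\log\int e^Y\de\pi|$ is at most the expected maximal oscillation of $Y$ over a cell.
This tends to $0$ with the mesh by \eqref{eq:dudley}, and concavity passes to the limit.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:diag}}

Let $Q_1,Q_2,\dots$ list the distinct functions $\bR\mapsto\prod_{l=1}^n\la\bR^{\circ p}u_l,u_l\ra$, for $p,n\ge1$ and rational vectors $u_l$.
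They are kernels, because $\la\bR^{\circ p}u,u\ra$ is the inner product of $\sum_iu(i)(v_i/\sqrt N)^{\otimes p}$ with the same expression in $\bv'$.
The maps $\bR\mapsto D\bR D$ permute this list with finite orbits.
Choose weights $a_j>0$, constant on orbits, with $\sum_ja_j(\|Q_j\|_\infty+\Lip(Q_j))\le1$.
Then $\Theta=\sum_ja_jQ_j$ is a sign-invariant kernel.

Fix $\beta,\eta>0$ and $t\in[0,1]$. Let $Y$ have the sign-invariant kernel $\beta^2(t\Xi+(1-t)\Xi')+\eta\Theta$.
Write $\la\cdot\ra$ for the average over independent samples $\bv^1,\bv^2,\dots$ from the probability measure proportional to $e^Y\de\pi$, and let $\bR_{\ell,\ell'}=\bR(\bv^\ell,\bv^{\ell'})$.
We claim that the off-diagonal entries of $\bR_{1,2}$ tend to $0$ in probability.

Fix $j$ and decompose $Y=Y_0+x_0Y_1$, where $x_0=\sqrt{\eta a_j}$ and $Y_1$ has kernel $Q_j$ and is independent of $Y_0$.
Let $\varphi(x)=\log\int e^{Y_0+xY_1}\de\pi$ and $\bar\varphi=\E\varphi$.
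Gaussian integration by parts gives $\bar\varphi'(x)\le2xN\|Q_j\|_\infty$.
By Lemma~\ref{lem:concave}, $\bar\varphi$ is concave in $x^2$, so
\[
\bar\varphi''(x)\le\bar\varphi'(x)/x\le CN,\qquad\forall\,x>0.
\]
In particular $\E\la(Y_1-\la Y_1\ra)^2\ra=\bar\varphi''(x_0)\le CN$.
Gaussian concentration gives $\E|\varphi(x)-\bar\varphi(x)|\le C\sqrt N$ near $x_0$.
Since $\varphi$ is convex, comparing its derivative with difference quotients yields, for small $y>0$,
\[
\E|\varphi'(x_0)-\bar\varphi'(x_0)|\le\bar\varphi'(x_0+y)-\bar\varphi'(x_0-y)+\frac{C\sqrt N}y\le CNy+\frac{C\sqrt N}y.
\]
Taking $y=N^{-1/4}$, we conclude that $\E\la|Y_1-\E\la Y_1\ra|\ra=O(N^{3/4})$.

For a bounded function $f$ of the overlaps of $n$ samples, integration by parts gives
\[
\E\la fY_1(\bv^1)\ra=x_0N\,\E\Big\la f\Big(\sum_{\ell=1}^nQ_j(\bR_{1,\ell})-nQ_j(\bR_{1,n+1})\Big)\Big\ra.
\]
The left side is $\E\la f\ra\,\E\la Y_1\ra+o(N)$, where $\E\la Y_1\ra=x_0N(Q_j(I)-\E\la Q_j(\bR_{1,2})\ra)$.
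Hence every subsequential limit of the overlap array satisfies \eqref{eq:GG} for $Q=Q_j$ and continuous $f$.
By polynomial approximation and density of the rational vectors, \eqref{eq:GG} holds for all continuous test functions of the required form, and so for all bounded measurable ones.

Proposition~\ref{prop:sync} now gives $\bR_{1,2}=\Phi(\Tr\,\bR_{1,2})$ in the limit.
By sign-invariance, $D\bR_{1,2}D$ has the same law as $\bR_{1,2}$. Therefore almost surely
\[
D\bR_{1,2}D=\Phi\big(\Tr(D\bR_{1,2}D)\big)=\Phi(\Tr\,\bR_{1,2})=\bR_{1,2}
\]
for every sign matrix $D$. Thus $\bR_{1,2}$ is diagonal, as claimed.

Since $\Xi=\Xi'$ on diagonal matrices, for each $t\in(0,1)$ we get
\[
\frac{\de}{\de t}\,\frac1N\E\log\int e^Y\de\pi=-\frac{\beta^2}2\E\big\la(\Xi-\Xi')(\bR_{1,2})\big\ra\to0.
\]
By bounded convergence, the free energies at $t=0$ and $t=1$ differ by $o(1)$.
Removing $\eta\Theta$ changes each by at most $\eta$.
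Send $\eta\to0$, and then $\beta\to\infty$ using \eqref{eq:beta}. \qed

\subsection{Proof of Proposition~\ref{prop:multi}}

We first put \eqref{eq:CM} into Crisanti--Sommers form. That this is possible is announced in \cite{CM}; we give a short derivation.

\begin{lemma}\label{lem:CS}
Let $q$ be a path with $q(1)<1$, and let $D(x)=\int_0^1(1-q(u)\vee x)\,\de u$. Then
\[
S(q)=\int_0^1\Big(\frac1{D(x)}-\frac1{1-x}\Big)\de x.
\]
\end{lemma}

\begin{proof}
Call the right side $S_0(q)$. It equals $\int_0^{q(1)}\de x/D(x)+\log(1-q(1))$, and is $L^1$-continuous on paths bounded by any fixed constant less than $1$.
Every path is an $L^1$ limit from below of smooth paths vanishing near $0$, by shifting and mollifying.
Also $\psi$ is $L^1$-continuous, and $S$ is non-decreasing in $q$.
So it suffices to show that $\int\alpha q+\psi(\alpha)\le S_0(q)$ for such smooth $q$ and $\alpha$, with equality for some $\alpha$.

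Set $U(u)=D(q(u))$ and $V(u)=B-K_\alpha(\alpha(u))$, where $B>K_\alpha(0)$ is chosen so that $U(0)V(0)=1$. Then
\[
U'=-uq',\qquad V'=u\alpha',\qquad U(1)=1-q(1),\qquad V(1)=B.
\]
Integration by parts gives $\int_0^1(Vq'-U\alpha')=\int_0^1\alpha q-\alpha(1)+Bq(1)$.
The function $G=UV-1-\log(UV)$ is non-negative and vanishes near $0$.
Using this $B$ in \eqref{eq:S},
\begin{align*}
\int_0^1\alpha q+\psi(\alpha)-S_0(q)
&\le G(1)+\int_0^1\Big[\Big(V-\frac1U\Big)q'-\Big(U-\frac1V\Big)\alpha'\Big]\de u\\
&=G(1)-\int_0^1\frac{G'(u)}u\,\de u=-\int_0^1\frac{G(u)}{u^2}\,\de u\le0.
\end{align*}
If $\alpha'=q'/U^2$, then $V=1/U$ and $G=0$.
In this case the convex function of $B$ in \eqref{eq:S} has derivative $-\int_0^1\alpha'/V^2+1-1/B=-q(1)+q(1)=0$.
So our $B$ is optimal, and equality holds throughout.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:multi}]
We first replace $\cV_N$ by $\cS_N^{m+1}$.
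On the product, the law of $Y_\Xi$ is $O(N)^{m+1}$-invariant, so a Gibbs sample $\bv$ at any inverse temperature $\beta$ is unconditionally uniform.
It is therefore within $\eta\sqrt N$ of $\cV_N$ with probability $1-o(1)$, uniformly in $\beta$.
By \eqref{eq:dudley} and Borell--TIS, $\E\max|Y_\Xi|^2=O(N^2)$.
Using \eqref{eq:dudley} again, and Cauchy--Schwarz on the exceptional event,
\[
\E Y_\Xi(\bv)\le\E\max_{\cV_N}Y_\Xi+C\eta^{1/3}N+o(N).
\]
Sending $\beta\to\infty$ at fixed $N$ shows that the expected maxima on the two domains differ by $o(N)$.

Suppose next that $\Xi$ is a polynomial. By \eqref{eq:beta}, we must show that $F(\beta)/\beta\to\cP(\Xi)$.
Since $S$ is non-decreasing, truncating the paths shows that the infimum in \eqref{eq:CM} can be restricted to $q_i(1)<1$.
Apply Lemma~\ref{lem:CS} and stretch the paths to $[0,\beta)$. This gives
\begin{equation}\label{eq:Fbeta}
\frac{F(\beta)}\beta=\frac12\inf_\bq\Big\{\int_0^\beta\big(\Xi(\one)-\Xi(\bq(u))\big)\de u+\sum_i\int_0^1\Big(\frac1{D_i(x)}-\frac1{\beta(1-x)}\Big)\de x\Big\},
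\end{equation}
where $D_i(x)=\int_0^\beta(1-q_i(u)\vee x)\,\de u\le\beta(1-x)$.

Given such paths, extend them by $1$ on $[\beta,\infty)$ and set $\hat\zeta_i(1)=1/\beta$.
By \eqref{eq:inverse} this defines an element of $\cK^{m+1}$ with $\hat\zeta_i=D_i+1/\beta$.
Since $y\mapsto1/y-1/(y+1/\beta)$ is decreasing,
\[
\frac1{\hat\zeta_i(x)}\le\frac1{D_i(x)}-\frac1{\beta(1-x)}+\frac1{\beta(1-x)+1/\beta}.
\]
The last term integrates to $\beta^{-1}\log(1+\beta^2)$. Hence $\cP(\Xi)\le F(\beta)/\beta+o(1)$.

Conversely, fix an element of $\cK^{m+1}$ with associated functions $q_i$, and write $\chi_i=\hat\zeta_i(1)$.
Test \eqref{eq:Fbeta} with the paths $q_i\wedge(1-\chi_i/\beta)$. The first integral is then at most $2\cL(\Xi)$.
The $i$-th integrand in the sum vanishes for $x>1-\chi_i/\beta$. For smaller $x$,
\[
D_i(x)=\chi_i+\int_0^\beta\big(1-q_i(u)\vee x-\chi_i/\beta\big)_+\de u,
\]
which is at least $\chi_i$ and increases to $\hat\zeta_i(x)$ as $\beta\to\infty$.
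Bounded convergence gives $\limsup F(\beta)/\beta\le\cP(\Xi)$, completing the polynomial case.

In general, let $\Xi_n$ be the truncation of $\Xi$ at degree $n$.
Then $\Lip(\Xi-\Xi_n)\to0$, so by \eqref{eq:dudley} the normalized expected maxima converge as $n\to\infty$, uniformly in $N$.
Clearly $\cP(\Xi_n)\le\cP(\Xi)$.
By the lower bound in \eqref{eq:monomial}, near-minimizers for $\Xi_n$ have $L_i$ bounded uniformly in large $n$, for each variable $q_i$ on which $\Xi$ depends.
The upper bound in \eqref{eq:monomial} then gives $\cL(\Xi-\Xi_n)\to0$ along them.
Hence $\cP(\Xi_n)\to\cP(\Xi)$.
\end{proof}

\end{document}
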